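\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Ha}{\mathbf{H}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\La}{\mathbf{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\detlb}{\operatorname{detlb}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Trim}{\textsc{Trim}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
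\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Tight Approximation Guarantees for Subdeterminant Maximization\\
via Localizability of Generating Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well one can approximate the largest $k\times k$ subdeterminant of an arbitrary
real matrix, and the most likely $k$-subset of a nonsymmetric determinantal point process. For
both problems, earlier work left a gap between a $k^{O(k)}$-approximation and $2^{\Omega(k)}$
hardness. We define an analogue of Fujii's \emph{localizability} for generating polynomials and show
that it follows from a concavity property that determinants enjoy. A deterministic local search
over multisets of size $2k-1$ then achieves the ratio $(O(\sqrt k))^k$. This is optimal up to
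the constant in the base: the ratio $(o(\sqrt k))^k$ would refute the Strongish Planted Clique
Hypothesis. We also prove that, for every constant $C$, the ratio $C^k$ is NP-hard to achieve.
The same reduction shows that the determinant lower bound on hereditary discrepancy has no
constant-factor approximation unless $\mathrm P=\mathrm{NP}$, which answers a question of
Nikolov (2015).
\end{abstract}

\section{Introduction}\label{sec:intro}

Choosing $k$ rows and $k$ columns of a matrix $\A$ so that the resulting submatrix has a large
determinant is a basic task in numerical linear algebra \citep{GT01}. It also arises in
discrepancy theory, where the \emph{determinant lower bound}
\[
  \detlb(\A)=\max_{k\ge1}\ \max_{|I|=|J|=k}|\det \A_{I,J}|^{1/k}
\]
estimates hereditary discrepancy up to polylogarithmic factors \citep{LSV86,Mat13}. A more
general task is MAP inference for nonsymmetric determinantal point processes (DPPs), which
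model both attraction and repulsion among items \citep{GBDK19}.

When $\A$ has only $k$ rows, or when the DPP is symmetric, the best possible approximation ratio
is $2^{\Theta(k)}$ \citep{Nik15,DEFM15}. The general case has remained open. \citet{Nik15} asked
whether $\detlb$ can be approximated within a constant factor, which would follow from a
$2^{O(k)}$-approximation for every $k$. \citet{AV20,AV22} obtained the ratio $k^{O(k)}$ by local
search, both for subdeterminants and for nonsymmetric DPPs. We show that the right ratio for
both problems is $(\Theta(\sqrt k))^k$, under a standard strengthening of the planted clique
assumption. We also show that the answer to Nikolov's question is negative unless
$\mathrm P=\mathrm{NP}$.

We phrase our analysis using an analogue of a notion of \citet{Fuj20}. He calls a set function \emph{localizable} if
the gains of small moves toward any target solution add up to a definite part of the gain of
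jumping to the target. He derives this property from curvature of an underlying continuous
function, and shows that it makes local search converge geometrically to a good solution. Our
analysis has a similar form, with two differences. The search is guided by the generating polynomial of the
objective, evaluated on a multiset about twice as large as a solution. Gains are measured
multiplicatively. The curvature comes from the location of the zeros of this polynomial.

\begin{table}[t]
\centering
\caption{Approximation ratios attainable in polynomial time. The mark $\dagger$ refers to
\citet{AV20,AV22} and $\ddagger$ to \citet{MNT20}. The last two columns list ratios that we rule
out. Here $C$ is any constant and SPCH is the Strongish Planted Clique Hypothesis. For the first
two rows, the previous NP-hardness bound was $c^k$ for some constant $c>1$.}
\label{tab:results}
\medskip
\begin{tabular}{lcccc}
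\toprule
Problem & Previous & This paper & NP-hard & Impossible under SPCH\\
\midrule
$k\times k$ subdeterminant & $k^{O(k)}$ $\dagger$ & $(12\sqrt k)^k$ & $C^k$ & $(o(\sqrt k))^k$\\
Nonsymmetric $k$-DPP & $k^{O(k)}$ $\dagger$ & $(8\sqrt k)^k$ & $C^k$ & $(o(\sqrt k))^k$\\
$\detlb(\A)$ & $O(\log\operatorname{rank}\A)$ $\ddagger$ & -- & $C$ & --\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contribution.}
Table~\ref{tab:results} compares our bounds with the earlier ones. We prove the following.
\begin{itemize}
\item We define localizability for generating polynomials. We establish it for nonsymmetric
DPPs and for all fractionally log-concave distributions (Propositions~\ref{prop:concave}
and~\ref{prop:det}).
\item For every localizable objective, we give a deterministic local search algorithm that needs
$O(k\log(k\log n))$ iterations (Theorem~\ref{thm:search}). It attains $(O(\sqrt k))^k$ for both
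determinant problems, and $(O(\sqrt{k/q}))^k$ in time $n^{O(q)}$.
\item We show that $\sqrt k$ cannot be replaced by $o(\sqrt k)$ under SPCH
(Theorem~\ref{thm:spch}).
\item We show that the ratio $C^k$ for either problem, and the ratio $C$ for $\detlb$, are
NP-hard for every constant $C$ (Theorem~\ref{thm:np}).
\end{itemize}

\subsection{Related Work}

\paragraph{Symmetric determinant maximization.}
For principal minors of a positive semidefinite matrix, \citet{Nik15} gave an
$e^{k+o(k)}$-approximation. Exponential hardness is due to \citet{Kou06}, \citet{CM13} and
\citet{DEFM15}. Matroid constraints were treated by \citet{BLPST22}. Recently \citet{SV26} and
\citet{BX26} obtained simply exponential ratios for partition matroids; see also \citet{IR26}.
The $k\times k$ problem for a matrix with $m$ rows can be written as such a problem on the
columns of $[\Id\ \A]$. The matroid then has rank $m$, so these results give ratios exponential
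in $m$ rather than in $k$.

\paragraph{Nonsymmetric problems.}
The closest work is that of \citet{AV20,AV22}. They exchange a constant number of elements of a
feasible solution and evaluate the objective directly. Proposition~\ref{prop:oblivious} shows
that local optima of this kind can be off by $(\Omega(k))^k$, which is the square of our ratio up
to the constant in the base. \citet{AASV21} introduced fractional log-concavity and proved that
the generating polynomials of nonsymmetric $k$-DPPs have no zeros in a sector. We use their
theorem and include a proof.

\paragraph{Local search with an auxiliary objective.}
Our search is non-oblivious in the sense of \citet{FW14} and \citet{Fuj20}. Keeping more elements
than the dimension is known to help in D-optimal design \citep{MSTX19} and in cross approximation
\citep{OZ18}. Greedy removal of elements is also a standard tool \citep{AB13}.

\paragraph{Hardness of approximation.}
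Our tight lower bound is a short reduction from the hardness of densest subgraph proved by
\citet{MRS21}. Our NP-hardness proof starts from label cover. It hides the real question among
dummy questions, a device used by \citet{FK00} and related to the fortification of \citet{Mos14}.
It also uses widely separated scales, in the spirit of \citet{PRS95} and \citet{DFHS08}.

\subsection{Organization}
Section~\ref{sec:setting} states the problems. Section~\ref{sec:local} defines localizability and
gives conditions that imply it. Section~\ref{sec:alg} presents the algorithm, and
Section~\ref{sec:app} applies it. Section~\ref{sec:hard} contains the lower bounds. The proofs
are collected in Appendix~\ref{app:proofs}.

\section{Problem Setting}\label{sec:setting}

\paragraph{Maximization over $k$-subsets.}
Let $N=[n]$ with $n\ge2$, let $1\le k\le n$, and let $f\colon\binom Nk\to\R_{\ge0}$. We write
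$X^*$ for a maximizer of $f$. An algorithm has \emph{ratio} $\gamma$ if its output $X$ satisfies
$f(X)\ge f(X^*)/\gamma$. The \emph{generating polynomial} of $f$ is
\[
  p(\x)=\sum_{S\in\binom Nk}f(S)\prod_{i\in S}x_i .
\]
We assume that $p$ can be evaluated at non-negative integer vectors, which we regard as
multisets. If $p(\one_N)=0$ then every set is optimal, so we assume $p(\one_N)>0$.

\paragraph{Nonsymmetric DPPs.}
The input is a real $n\times n$ matrix $\La$ with $\La+\La^\top\succeq0$, and the objective is
$f(S)=\det\La_{S,S}$. The eigenvalues of $\La_{S,S}$ have non-negative real parts, so $f\ge0$.
The value $p(\x)$ is the coefficient of $s^k$ in $\det(\Id+s\diag(\x)\La)$. For rational $\La$ it
can therefore be computed exactly in polynomial time.

\paragraph{Subdeterminant maximization.}
The input is a real matrix $\A$ and an integer $k$. The goal is to maximize $|\det\A_{I,J}|$ over
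$|I|=|J|=k$. Put
\begin{equation}\label{eq:embed}
  \La=\begin{pmatrix}\mathbf 0&\A\\-\A^\top&\mathbf 0\end{pmatrix}.
\end{equation}
Then $\La+\La^\top=\mathbf 0$. The principal minor of $\La$ indexed by rows $I$ and columns $J$ of
$\A$ equals $(\det\A_{I,J})^2$ if $|I|=|J|$, and equals $0$ otherwise. Hence a ratio
$\gamma(k)^k$ for nonsymmetric DPPs yields the ratio $\gamma(2k)^k$ for subdeterminants.

\paragraph{Notations.}
We write $\one_S$ for the indicator vector of $S$, and we put $\mathbf e_i=\one_{\{i\}}$ and
$|\x|=\sum_ix_i$. The operator $\partial_P$ differentiates once in each variable of $P$. The
singular values of $\B$ are $\sigma_1(\B)\ge\sigma_2(\B)\ge\cdots$, and their sum is $\|\B\|_*$.

\section{Localizability of Generating Polynomials}\label{sec:local}

In its basic form, the condition of \citet{Fuj20} asks that the gains of the single swaps leading
from $X$ to $X^*$ sum to at least $\alpha f(X^*)-\beta f(X)$. Our version compares relative
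gains. For $\x\in\Z_{\ge0}^n$ with $p(\x)>0$, a $k$-set $S$ and $j\in[k]$, let
\[
  g_j(\x,S)=\binom kj^{-1}\sum_{P\subseteq S,\ |P|=j}\frac{p(\x+\one_P)-p(\x)}{p(\x)} .
\]
This is the average relative gain from inserting $j$ elements of $S$. We begin with pairs, which
suffice for determinants of even order.

\begin{definition}[Localizability (simplified version)]
Let $\Lambda\ge1$. We call $f$ \emph{$\Lambda$-localizable by pairs} if, for all $\x$ and $S$ as
above,
\[
  g_2(\x,S)\ge\left(\frac{f(S)}{\Lambda^k\,p(\x)}\right)^{2/k}.
\]
\end{definition}

On a logarithmic scale, a pair thus recovers its share $2/k$ of the distance from $p(\x)$ to
$f(S)/\Lambda^k$. The general definition lets the size of the move depend on $\x$ and $S$.

\begin{definition}[Localizability]\label{def:local}
Let $\Lambda\ge1$ and $q\in[k]$. We call $f$ \emph{$(\Lambda,q)$-localizable} if, for all $\x$
and $S$ as above, there is $j\in[q]$ with
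\[
  g_j(\x,S)\ge\left(\frac{f(S)}{\Lambda^k\,p(\x)}\right)^{j/k}.
\]
\end{definition}

The curvature condition that implies localizability is the following.

\begin{definition}[Concavity along rays]
Let $0<\alpha\le1$. We call $f$ \emph{$\alpha$-concave along rays} if, for all $\x$ and $S$ as
above, the function $s\mapsto\ln p(\x+s^\alpha\one_S)$ is concave on $[0,\infty)$.
\end{definition}

\begin{proposition}\label{prop:concave}
Suppose that $f$ is $\alpha$-concave along rays, and let $q$ be an integer with
$4/\alpha\le q\le k$. Then $f$ is $\bigl(\frac6\alpha(k/q)^{1-\alpha},\,q\bigr)$-localizable.
\end{proposition}

Following \citet{AASV21}, $f$ is \emph{$\alpha$-fractionally log-concave} if
$\ln p(z_1^\alpha,\dots,z_n^\alpha)$ is concave on the positive orthant.

\begin{proposition}\label{prop:flc}
Every $\alpha$-fractionally log-concave $f$ is $\alpha$-concave along rays.
\end{proposition}

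For determinants we verify concavity directly, and we obtain a sharper bound for small moves.

\begin{proposition}\label{prop:det}
Let $f(S)=\det\La_{S,S}$ with $\La+\La^\top\succeq0$, and let $k\ge2$. Then $f$ is
$\frac12$-concave along rays. Moreover, $f$ is $(\Lambda,2)$-localizable with
$\Lambda^k=k^{\lceil k/2\rceil}$.
\end{proposition}

\section{Local Search Algorithms}\label{sec:alg}

\subsection{Local Search over Multisets}

The algorithm keeps a multiset $\x$ of size at most $2k-1$. In each iteration it inserts the set
of at most $q$ elements with the best gain per element, and then deletes elements greedily.
Deletions are made by the subroutine $\Trim(\x,m)$. While $|\x|>m$, it replaces $\x$ by
$\x-\mathbf e_i$, where $i$ maximizes $p(\x-\mathbf e_i)$ among the indices with $x_i\ge1$. As
long as $|\x|\ge2k$, a deletion costs a factor of at most $2$. This is the reason for keeping
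$2k-1$ elements.

\begin{algorithm}[t]
\caption{Local search guided by the generating polynomial}\label{alg:search}
\begin{algorithmic}[1]
\STATE $\x\gets\Trim(\one_N,\,2k-1)$.
\FOR{$T$ iterations}
  \STATE Choose $P\subseteq N$ with $1\le|P|\le q$ maximizing
         $\bigl(p(\x+\one_P)/p(\x)\bigr)^{1/|P|}$.
  \STATE $\x'\gets\Trim(\x+\one_P,\,2k-1)$.
  \IF{$p(\x')>p(\x)$}
    \STATE $\x\gets\x'$.
  \ELSE
    \STATE Leave the loop.
  \ENDIF
\ENDFOR
\STATE \textbf{return} the support of $\Trim(\x,k)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:search}
Suppose that $f$ is $(\Lambda,q)$-localizable. Algorithm~\ref{alg:search} evaluates $p$ at
$O(n^2+T(n+1)^q)$ points and returns a $k$-set $X$ with
\[
  f(X)\ge\binom{2k-1}{k}^{-1}(2\Lambda)^{-k}\exp\bigl(-e^{-T/k}\,k\ln n\bigr)\,f(X^*).
\]
In particular, $T=\lceil k\ln(2k\ln n)\rceil$ gives $f(X)\ge\sqrt k\,(8\Lambda)^{-k}f(X^*)$.
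\end{theorem}

\subsection{Comparison with Oblivious Local Search}

A sharper analysis of ordinary exchanges cannot give the same guarantee.

\begin{proposition}\label{prop:oblivious}
Let $k$ be a power of two and let $q\le k$. Some $2k\times2k$ matrix has a $k\times k$ submatrix
of determinant $1$ that cannot be improved by replacing at most $q$ rows and at most $q$ columns,
although the optimum is at least $(k/q)^k$.
\end{proposition}

\section{Applications}\label{sec:app}

\subsection{Nonsymmetric DPPs and Subdeterminants}

The next corollary combines Theorem~\ref{thm:search} with Propositions~\ref{prop:concave}
and~\ref{prop:det}. The case $k=1$ is solved by enumeration.

\begin{corollary}\label{cor:dpp}
MAP inference for nonsymmetric $k$-DPPs with rational kernels has a deterministic polynomial-time
algorithm with ratio $(8\sqrt k)^k$. For $8\le q\le k$, the ratio $(96\sqrt{k/q})^k$ is attained
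in time $n^{O(q)}$ times a polynomial in the input length.
\end{corollary}

The embedding~\eqref{eq:embed} and the inequality $8\sqrt2<12$ give the same result for
subdeterminants.

\begin{corollary}\label{cor:sub}
Subdeterminant maximization for rational matrices has a deterministic polynomial-time algorithm
with ratio $(12\sqrt k)^k$. For $8\le q\le2k$, the ratio $(96\sqrt{2k/q})^k$ is attained in time
$n^{O(q)}$ times a polynomial in the input length, where $n$ is the total number of rows and
columns.
\end{corollary}

\subsection{Fractionally Log-Concave Distributions}

Take $q=\lceil4/\alpha\rceil$ in Proposition~\ref{prop:concave}, and enumerate all $k$-sets if
$k<q$. With Proposition~\ref{prop:flc} and Theorem~\ref{thm:search} we obtain the following.

\begin{corollary}
If $f$ is $\alpha$-fractionally log-concave, the ratio $(48k^{1-\alpha}/\alpha)^k$ is attained
with $n^{O(1/\alpha)}$ evaluations of $p$.
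\end{corollary}

For fixed $\alpha$, \citet{AV22} obtained the ratio $k^{O(k)}$ for this class. Their local search
evaluates only $f$, whereas ours evaluates $p$.

\section{Hardness of Approximation}\label{sec:hard}

\subsection{A Matching Lower Bound}

The Strongish Planted Clique Hypothesis (SPCH) of \citet{MRS21} asserts the following for some
$\delta\in(0,1/2)$. No algorithm running in time $n^{o(\log n)}$ distinguishes the random graph
$G(n,1/2)$ from the same graph with a planted clique of size $\lceil n^\delta\rceil$, with success
probability at least $2/3$ in each case.

\begin{theorem}\label{thm:spch}
Assume SPCH, and let $\gamma(k)=o(\sqrt k)$. No polynomial-time algorithm has ratio $\gamma(k)^k$
for subdeterminant maximization or for nonsymmetric DPPs. This holds even for matrices with
entries in $\{0,\pm1\}$.
\end{theorem}

\subsection{NP-Hardness and the Determinant Lower Bound}

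The next theorem controls the minors of all orders at once.

\begin{theorem}\label{thm:np}
Let $C>1$ be any constant. Given a matrix $\A$ with entries in $\{0,\pm1\}$, an integer $k_0$ and
a rational number $\Delta>0$, it is NP-hard to distinguish the following cases.
\begin{itemize}
\item[(Yes)] Some $k_0\times k_0$ submatrix has determinant at least $\Delta^{k_0}$ in absolute
value.
\item[(No)] For every $k\ge1$, every $k\times k$ submatrix has determinant at most $(\Delta/C)^k$
in absolute value.
\end{itemize}
\end{theorem}

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates $\detlb$ within a
constant factor, and none has ratio $2^{O(k)}$ for subdeterminant maximization or for
nonsymmetric DPPs.
\end{corollary}

The reduction writes $\A$ as a sum of rank-one matrices, one for each edge of a label cover
instance and each value that its two endpoints can agree on. Terms with small support contribute
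little Frobenius norm to a submatrix, and terms with large support contribute little rank. Only
terms of medium size matter. Many such terms yield a good labeling, unless the submatrix uses so
many labels per vertex that it is comparable to the alphabet. We combine several instances with
very different alphabet sizes, so that this exception applies to at most one of them.

\begin{remark}
The bound that matches our algorithm relies on SPCH. Under $\mathrm P\ne\mathrm{NP}$ alone we
exclude only constant bases. For $\detlb$, the range between a constant and a logarithmic ratio
remains open. We make no claim about the hardness of hereditary discrepancy itself.
\end{remark}

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Restriction to a Ray}

Fix $\x\in\Z^n_{\ge0}$ with $p(\x)>0$, a $k$-set $S$, and $q\in[k]$. Define
\[
  h(t)=\frac{p(\x+t\one_S)}{p(\x)}=\sum_{j=0}^ka_jt^j,
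  \qquad
  \rho=\max_{j\in[q]}g_j(\x,S)^{1/j}.
\]
Since $p$ is multi-affine and homogeneous of degree $k$, we have
$a_j=\sum_{P\subseteq S,|P|=j}\partial_Pp(\x)/p(\x)\ge0$. In particular, $a_0=1$ and
$a_k=f(S)/p(\x)$. For nonempty $P$,
\[
  p(\x+\one_P)-p(\x)=\sum_{\emptyset\ne P'\subseteq P}\partial_{P'}p(\x)\ge\partial_Pp(\x).
\]
Therefore
\begin{equation}\label{eq:coef}
  a_j\le\binom kj\rho^j\qquad(1\le j\le q).
\end{equation}
The condition in Definition~\ref{def:local} is equivalent to $a_k\le(\Lambda\rho)^k$. It is
trivial if $a_k=0$.

\subsection{Proofs of Propositions~\ref{prop:concave} and~\ref{prop:flc}}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Assume $a_k>0$. For $t\ge0$, let $Z_t$ be the random variable with
$\Pr[Z_t=j]=a_jt^j/h(t)$, and let $\mu(t)=\E Z_t=th'(t)/h(t)$. The function $\mu$ is continuous,
and it is nondecreasing because $t\mu'(t)=\operatorname{Var}Z_t$. Also $\mu(0)=0$ and
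$\mu(t)\to k$ as $t\to\infty$. Choose $t_0>0$ with $\mu(t_0)=q/2$.

For $t\le t_0$, Markov's inequality gives $\Pr[Z_t\le q]\ge1/2$. By~\eqref{eq:coef},
\begin{equation}\label{eq:small-t}
  h(t)\le2\sum_{j\le q}a_jt^j\le2(1+\rho t)^k\le2e^{\rho kt}\qquad(0\le t\le t_0).
\end{equation}
The function $\varphi(s)=\ln h(s^\alpha)$ is concave and $\varphi(0)=0$. Hence
$\varphi(s)\ge s\varphi'(s)=\alpha\mu(s^\alpha)$ for $s>0$, which gives
$\ln h(t_0)\ge\alpha q/2$. Since $\ln2\le1\le\alpha q/4$, comparison with~\eqref{eq:small-t} shows
that $\rho kt_0\ge\alpha q/4$.

Thus $\rho>0$ and $t_1=\alpha q/(4\rho k)\le t_0$. Applying~\eqref{eq:small-t} at $t_1$ gives
$\ln h(t_1)\le\alpha q/2$. Let $t_2=(2k/q)^\alpha t_1\ge t_1$. As $\varphi(s)/s$ is
nonincreasing,
\[
  \ln h(t_2)\le\frac{2k}q\ln h(t_1)\le\alpha k .
\]
Finally $a_kt_2^k\le h(t_2)$, so
\[
  a_k^{1/k}\le\frac{e^\alpha}{t_2}
  =\frac4\alpha\Bigl(\frac e2\Bigr)^{\alpha}\Bigl(\frac kq\Bigr)^{1-\alpha}\rho
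  \le\frac6\alpha\Bigl(\frac kq\Bigr)^{1-\alpha}\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flc}]
The function $F(\z)=\ln p(z_1^\alpha,\dots,z_n^\alpha)$ is nondecreasing in each coordinate. By
continuity it is concave on the closed orthant, where we allow the value $-\infty$. Put
$z_i(s)=(x_i+s^\alpha)^{1/\alpha}$ for $i\in S$, and $z_i(s)=x_i^{1/\alpha}$ otherwise. Each $z_i$
is concave in $s$, because $(a^\alpha+s^\alpha)^{1/\alpha}$ is concave on $\R_{\ge0}^2$ when
$\alpha\le1$. Hence $F(\z(s))=\ln p(\x+s^\alpha\one_S)$ is concave.
\end{proof}

\subsection{Proof of the Localizability of Determinants}

The first lemma is the sector stability of \citet{AASV21}, in the strict case that we need.

\begin{lemma}\label{lem:sector}
Let $f(S)=\det\La_{S,S}$ with $\La+\La^\top\succ0$. If $z_i\ne0$ and $|\arg z_i|<\pi/4$ for all
$i$, then $p(\z)\ne0$.
\end{lemma}

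\begin{proof}
All principal minors of $\La$ are positive. Let
$F(\w)=\det(\Id+\diag(\w)\La)=\sum_{j=0}^np_j(\w)$, where $p_j$ is the homogeneous part of degree
$j$. Then $p=p_k$.

Suppose that $\Real w_i>0$ for all $i$. Write
$\diag(\w)^{-1}=\mathbf D+\mathrm i\mathbf E$ with real diagonal matrices $\mathbf D\succ0$ and
$\mathbf E$, and put $\mathbf M=\La+\mathrm i\mathbf E$. Since $\La$ is real, complex conjugation
gives $|\det(\mathbf D+\mathrm i\mathbf E-\La)|=|\det(\mathbf D-\mathbf M)|$. Hence
\[
  |F(\pm\w)|=\Bigl|\prod_iw_i\Bigr|\,|\det(\mathbf D\pm\mathbf M)| .
\]
We have $\mathbf M+\mathbf M^*=\La+\La^\top\succ0$. So every eigenvalue $\nu$ of
$\mathbf D^{-1/2}\mathbf M\mathbf D^{-1/2}$ has $\Real\nu>0$, and thus $|1-\nu|<|1+\nu|$. It
follows that $|F(-\w)|<|F(\w)|$. Consequently the even part and the odd part of $F$ are both
nonzero at $\w$.

Let $b\in\{0,1\}$ be the parity of $k$, and let $Q(u)=\sum_{j\ge0}p_{2j+b}(\z)u^j$. The part of
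$F$ of parity $b$ takes the value $s^bQ(s^2)$ at $s\z$. If $u\ne0$ and $\Real u\ge0$, then
$s=\sqrt u$ has $|\arg s|\le\pi/4$. So $\Real(sz_i)>0$ for all $i$, and $Q(u)\ne0$. Moreover,
$Q(0)$ is $1$ or $\sum_iL_{ii}z_i$, and both are nonzero. Thus all zeros of $Q$ lie in the open
left half-plane.

Both $p_n(\z)=\det\La\prod_iz_i$ and
$p_{n-1}(\z)=(\prod_iz_i)\sum_i\det(\La_{N\setminus\{i\},N\setminus\{i\}})/z_i$ are nonzero,
because $\Real(1/z_i)>0$. Hence $\deg Q=\lfloor(n-b)/2\rfloor\ge(k-b)/2$. By the Gauss--Lucas
theorem, the derivative of $Q$ of order $(k-b)/2$ does not vanish at $0$. This says that
$p_k(\z)\ne0$.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $f(S)=\det\La_{S,S}$ with $\La+\La^\top\succeq0$. Then $h$ is a product of polynomials of the
form $1+bt+ct^2$ with $b,c\ge0$.
\end{lemma}

\begin{proof}
Let $\eta>0$, and let $p^\eta$ be the generating polynomial for $\La+\eta\Id$. If $\Real t>0$, the
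coordinates of $\x+\eta\one_N+t\one_S$ are nonzero and have arguments between $0$ and $\arg t$.
After multiplication by $e^{-\mathrm i(\arg t)/2}$, all these arguments lie in $(-\pi/4,\pi/4)$.
Homogeneity and Lemma~\ref{lem:sector} give $p^\eta(\x+\eta\one_N+t\one_S)\ne0$.

As $\eta\to0$, these polynomials in $t$ converge to $p(\x)h(t)$, which is not identically zero. By
Hurwitz's theorem, $h$ has no zero with positive real part. Recall that $h$ is real and $h(0)=1$.
A real zero $\zeta<0$ contributes the factor $1+t/|\zeta|$. A pair of conjugate zeros
$\zeta,\bar\zeta$ contributes $1-2(\Real\zeta)t/|\zeta|^2+t^2/|\zeta|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
For $b,c\ge0$, the function $1+b\sqrt s+cs$ is positive and concave, so its logarithm is concave.
Lemma~\ref{lem:factor} therefore shows that $\ln h(\sqrt s)$ is concave.

For the second claim, take $q=2$ and assume $a_k>0$. Let $m=\lfloor k/2\rfloor$. After pairing
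linear factors, $h$ is a product of $m$ quadratics $1+b_it+c_it^2$ and, if $k$ is odd, one more
factor $1+b_0t$. All coefficients are non-negative, so $\sum_ic_i\le a_2$ and $b_0\le a_1$. The
AM--GM inequality, \eqref{eq:coef} and $\binom k2\le km$ give
\[
  a_k\le a_1^{k-2m}\Bigl(\frac{a_2}m\Bigr)^m
  \le(k\rho)^{k-2m}(k\rho^2)^m=k^{\lceil k/2\rceil}\rho^k .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:search}}

\begin{lemma}\label{lem:trim}
If $|\x|>k$, one deletion in $\Trim$ multiplies $p(\x)$ by at least $1-k/|\x|$. Hence, for
$k\le m\le|\x|$,
\[
  p(\Trim(\x,m))\ge p(\x)\binom mk\Big/\binom{|\x|}k .
\]
\end{lemma}

\begin{proof}
Since $p$ is multi-affine, $p(\x-\mathbf e_i)=p(\x)-\partial_ip(\x)$. Euler's identity gives
$\sum_ix_i\,p(\x-\mathbf e_i)=(|\x|-k)\,p(\x)$. The best deletion is at least as good as this
weighted average. The second claim follows from $1-k/i=\binom{i-1}k/\binom ik$.
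\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:search}]
Define the gap
\[
  G(\x)=\ln\frac{f(X^*)}{(2\Lambda)^k\,p(\x)} .
\]
We have $p(\one_N)\ge f(X^*)$. By Lemma~\ref{lem:trim}, the initial multiset satisfies
$p(\x)\ge f(X^*)/n^k$, and so $G(\x)\le k\ln n$. The gap never increases afterwards.

Consider an iteration that starts with $G(\x)>0$. Localizability with $S=X^*$ shows that some set
of size at most $q$ has gain per element at least $2e^{G(\x)/k}$. The chosen set $P$ therefore
satisfies
\[
  p(\x+\one_P)\ge\bigl(2e^{G(\x)/k}\bigr)^{|P|}p(\x).
\]
The algorithm then makes at most $|P|$ deletions, each from a multiset of size at least $2k$. By
Lemma~\ref{lem:trim}, each of them loses a factor of at most $2$. Thus
$p(\x')\ge e^{G(\x)/k}p(\x)>p(\x)$. The move is accepted, and $G(\x')\le(1-1/k)G(\x)$. At the end
of the loop we therefore have $G(\x)\le e^{-T/k}k\ln n$.

The last call to $\Trim$ loses a factor of at most $\binom{2k-1}k$. It returns a multiset of size
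$k$ on which $p$ is positive. Such a multiset is the indicator vector of a $k$-set $X$, and
$p(\one_X)=f(X)$. This proves the first bound. For the stated $T$ the final gap is at most $1/2$,
and
\[
  e^{1/2}\binom{2k-1}k\le\frac{e^{1/2}\,4^k}{2\sqrt{\pi k}}\le\frac{4^k}{\sqrt k}.
\]
This proves the second bound. The first and last calls to $\Trim$ use $O(n^2)$ evaluations, and
each iteration uses $O((n+1)^q)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:oblivious}}

\begin{proof}
Let $\B$ be a Hadamard matrix of order $k$ divided by $\sqrt q$, and let
$\A=\binom{\Id}{\B}\,(\Id\ \ \B)$. The upper left block of $\A$ is $\Id$. Suppose that we replace
$i\le q$ of its rows and $j\le q$ of its columns. Up to sign, the new determinant is a minor of
$\B$ of order $i$ times a minor of $\B$ of order $j$. By Hadamard's inequality, each factor is at
most $1$ in absolute value. The lower right block is $\B^2$, whose determinant is $(k/q)^k$.
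\end{proof}

\subsection{Proof of Theorem~\ref{thm:spch}}

We use the following published result.

\begin{lemma}[\citealp{MRS21}]\label{lem:mrs}
Assume SPCH. No polynomial-time algorithm approximates the maximum number of edges induced by $K$
vertices of a graph within a factor $o(K)$. This holds even if the graph is promised to contain a
$K$-clique.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:spch}]
By~\eqref{eq:embed}, it suffices to treat subdeterminants. Suppose that the ratio $\gamma(k)^k$ is
attainable. Let $G$ be a graph with a $K$-clique. Bounded values of $K$ can be handled by
enumeration, so assume that $K$ is large. Put $k=\lfloor K/8\rfloor\ge K/16$.

Take a $4$-wise independent family of uniform signs $\xi_{uv}$, indexed by ordered pairs of
vertices, on an explicit sample space of polynomial size \citep{ABI86}. For each sample point, let
$A_{uv}=\xi_{uv}$ if $u=v$ or $uv$ is an edge, and let $A_{uv}=0$ otherwise. We run the assumed
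algorithm on all these matrices.

Let $\B$ be the $K\times K$ submatrix indexed by the clique. Then $\tr(\B\B^\top)=K^2$, and
$4$-wise independence gives $\E\tr((\B\B^\top)^2)=2K^3-K^2$. Fix a sample point with
$\tr((\B\B^\top)^2)\le2K^3$. The eigenvalues of $\B\B^\top$ that are at least $K/2$ sum to at
least $K^2/2$. By the Cauchy--Schwarz inequality, there are at least $K/8$ of them.

By the Cauchy--Binet formula, the sum of the squares of the $k\times k$ minors of $\B$ is the
$k$th elementary symmetric function of the eigenvalues of $\B\B^\top$. It is therefore at least
$(K/2)^k$. There are at most $4^K\le2^{32k}$ such minors, so one of them has square at least
$(cK)^k$, where $c=2^{-33}$. For this sample point the algorithm returns $I,J$ with
$(\det\A_{I,J})^2\ge(cK/\gamma(k)^2)^k$.

Let $\nu$ be the number of nonzero entries of $\A_{I,J}$. Hadamard's inequality and the AM--GM
inequality give $(\det\A_{I,J})^2\le(\nu/k)^k$. Hence $\nu\ge ckK/\gamma(k)^2$, which is at least
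$2k$ for large $K$. The set $I\cup J$ has at most $K$ vertices, and it induces at least
\[
  \frac{\nu-k}2\ge\frac\nu4\ge\frac{cK^2}{64\,\gamma(k)^2}
\]
edges. Extend each returned set to $K$ vertices and output the densest one. The approximation
factor is $O(\gamma(k)^2)=o(K)$, contrary to Lemma~\ref{lem:mrs}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:np}}

A \emph{label cover instance} consists of a simple biregular bipartite graph, a label set $[R]$,
and maps $\pi_e,\pi'_e\colon[R]\to[R]$ for each edge $e$. An edge whose left endpoint has label
$a$ and whose right endpoint has label $b$ is \emph{satisfied} if $\pi_e(a)=\pi'_e(b)$. The
\emph{value} of the instance is the largest fraction of edges satisfied by one labeling. The next
lemma follows from the PCP theorem and parallel repetition, applied to the clause--variable game
of 3SAT-5.

\begin{lemma}[\citealp{ALMSS98,Raz98,Fei98}]\label{lem:lc}
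For every $\delta>0$ there are an integer $R=R(\delta)$ and a polynomial-time map from 3-CNF
formulas to label cover instances with label set $[R]$, with the following property. The value is
$1$ if the formula is satisfiable, and it is at most $\delta$ otherwise.
\end{lemma}

\paragraph{Parameters.}
Fix an integer $r\ge64$ and let $\eps=1/r$. Define constants recursively by
\begin{equation}\label{eq:scales}
  \delta_1=\tfrac12,\qquad R_j=R(\delta_j),\qquad
  \delta_j=\frac{\eps^6}{\max_{i<j}R_i}\quad(2\le j\le r).
\end{equation}
Given a formula, let $\Gamma_1,\dots,\Gamma_r$ be the instances of Lemma~\ref{lem:lc} for
$\delta_1,\dots,\delta_r$.

We may assume that all of them have $n_0$ vertices on each side and are $d$-regular, for common
values $n_0$ and $d$. To see this, let $(U_j,V_j,E_j)$ be the graph of $\Gamma_j$. Take
$c_j=|E_j|\prod_{i\ne j}|U_i||V_i|$ disjoint copies of it. All $r$ graphs now have edge density
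$1/\prod_i|U_i||V_i|$. Put $n_0=\prod_jc_j|U_j||V_j|$. On each side of each graph, replace every
vertex by the same number of clones, so that the side has $n_0$ vertices. Clones of adjacent
vertices are adjacent and inherit the constraint. Neither step changes the value, since a labeling
of the clones is a randomized labeling of the original vertices. The graphs remain simple and have
polynomial size.

\paragraph{The product graph.}
Let $U$ and $V$ be two copies of $\Z_r\times[n_0]^r$, each of size $m=rn_0^r$. For $j\in[r]$, join
$u=(\tau,u_1,\dots,u_r)\in U$ to $v=(\tau+j,v_1,\dots,v_r)\in V$ by an edge of \emph{type} $j$
whenever $u_jv_j$ is an edge of $\Gamma_j$. The first coordinates determine the type, so this
graph is simple. It is $D$-regular with $D=rdn_0^{r-1}$, and every vertex meets $D/r$ edges of
each type.

A label is now a tuple $a\in\prod_j[R_j]$. For an edge $e=uv$ of type $j$, put
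$\pi_e(a)=\pi_{u_jv_j}(a_j)$ and $\pi'_e(a)=\pi'_{u_jv_j}(a_j)$.

\begin{lemma}\label{lem:product}
The product graph has the following properties.
\begin{enumerate}
\item[(a)] If the formula is satisfiable, some labeling satisfies all edges. Otherwise, for each
$j$, every labeling satisfies at most a $\delta_j$ fraction of the edges of type $j$.
\item[(b)] For all $\phi\colon U\to\R$ and $\psi\colon V\to\R$, a uniformly random edge $uv$
satisfies
\[
  \E[\phi(u)\psi(v)]\le\E[\phi]\,\E[\psi]+\eps\sqrt{\E[\phi^2]\,\E[\psi^2]} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a uniformly random edge of type $j$, the pair $u_jv_j$ is a uniformly random edge of
$\Gamma_j$. The coordinate $\tau$ and the coordinates $u_i,v_i$ with $i\ne j$ are uniform,
mutually independent, and independent of this pair.

(a) In the satisfiable case, label coordinate $j$ by a perfect labeling of $\Gamma_j$. In the
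other case, condition on everything except $u_j$ and $v_j$. What remains is a labeling of
$\Gamma_j$.

(b) Let $\phi_0(\tau)=\E[\phi\mid\tau]$ and
$\phi_j(\tau,u_j)=\E[\phi\mid\tau,u_j]-\phi_0(\tau)$. Define $\psi_0$ and $\psi_j$ in the same
way. The functions $\phi_1,\dots,\phi_r$ are projections of $\phi$ onto mutually orthogonal
subspaces, so $\sum_{j\ge1}\E[\phi_j^2]\le\E[\phi^2]$. The same holds for $\psi$. For an edge of
type $j$, each of $u_j$ and $v_j$ is uniform and independent of $\tau$. The mixed terms therefore
vanish, and
\[
  \E[\phi(u)\psi(v)\mid\text{type }j]
  \le\E[\phi_0(\tau)\psi_0(\tau+j)]+\sqrt{\E[\phi_j^2]\,\E[\psi_j^2]} .
\]
Average over $j\in[r]$. The first term averages to $\E[\phi]\,\E[\psi]$, and the Cauchy--Schwarz
inequality bounds the second as claimed.
\end{proof}

\paragraph{The matrix.}
Let $D'$ be the power of two with $D\le D'<2D$. Let $\Ha$ consist of the first $D$ columns of the
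Sylvester--Hadamard matrix of order $D'$. At each vertex $u$ of the product graph, number the
incident edges by a bijection $\iota_u$ to $[D]$.

The rows of $\A$ are the triples $(u,a,i)$, where $u\in U$, $a$ is a label and $i\in[D']$. The
columns are the corresponding triples $(v,b,i')$ with $v\in V$. A \emph{channel} is a pair
$c=(e,\omega)$, where $e$ is an edge of some type $j$ and $\omega\in[R_j]$. For $e=uv$, define a
vector $\mathbf y_c$ indexed by rows and a vector $\mathbf y'_c$ indexed by columns by
\[
  \mathbf y_c(u,a,i)=H_{i,\iota_u(e)}\quad\text{if }\pi_e(a)=\omega,
  \qquad
  \mathbf y'_c(v,b,i')=H_{i',\iota_v(e)}\quad\text{if }\pi'_e(b)=\omega .
\]
All other entries are zero. Put
\[
  \A=\sum_c\mathbf y_c(\mathbf y'_c)^\top,\qquad k_0=Dm,\qquad\Delta=D/4 .
\]
Since the graph is simple, the summands have pairwise disjoint supports. Hence $\A$ has entries
in $\{0,\pm1\}$. For fixed $r$, the construction takes polynomial time.

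\begin{lemma}\label{lem:yes}
If the formula is satisfiable, some $k_0\times k_0$ minor of $\A$ is at least $\Delta^{k_0}$ in
absolute value.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, the squares of the $D\times D$ minors of $\Ha$ sum to
$(D')^D\ge D^D$. There are at most $4^D$ such minors. So some set $W\subseteq[D']$ of size $D$ has
$|\det\Ha_{W,[D]}|\ge(D/4)^{D/2}$.

Fix a labeling that satisfies all edges. At each vertex, select the $D$ rows or columns that carry
its label and an index in $W$. Each edge then has exactly one channel that is nonzero on the
selection, and it is the same channel on both sides. There are $Dm$ edges, so the selected
submatrix equals $\mathbf Y(\mathbf Y')^\top$ for square matrices $\mathbf Y$ and $\mathbf Y'$
with one column per edge. Up to permutations of rows and columns, each of them is block diagonal
with $m$ blocks $\Ha_{W,[D]}$. The determinant is therefore at least $(D/4)^{Dm}$ in absolute
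value.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then $|\det\B|\le(4\eps^{1/4}D)^k$ for every $k\ge1$ and every
$k\times k$ submatrix $\B$ of $\A$.
\end{lemma}

\begin{proof}
Let $s_u$ be the number of rows of $\B$ at $u\in U$, and let $s'_v$ be the number of columns of
$\B$ at $v\in V$. Both have average $\bar s=k/m$. For a channel $c$, let $s_c$ be the number of
rows of $\B$ on which $\mathbf y_c$ is nonzero. Define $s'_c$ in the same way for columns. The
channel contributes to $\B$ a matrix of rank at most one, whose trace norm and Frobenius norm both
equal $\sqrt{s_cs'_c}$.

For an edge $e=uv$ we have $\sum_\omega s_{(e,\omega)}=s_u$ and
$\sum_\omega s'_{(e,\omega)}=s'_v$. Consequently,
\begin{equation}\label{eq:total}
  \sum_\omega\sqrt{s_{(e,\omega)}s'_{(e,\omega)}}\le\sqrt{s_us'_v},
  \qquad\sum_cs_c=\sum_cs'_c=Dk,\qquad\|\B\|_*\le Dk .
\end{equation}
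Call $c$ \emph{large} if $\max(s_c,s'_c)>D/\eps$. Call it \emph{small} if it is not large and
$\min(s_c,s'_c)\le\eps D$. Call the remaining channels \emph{medium}. Write
$\B=\B_{\rm L}+\B_{\rm S}+\B_{\rm M}$ accordingly.

\emph{Large channels.} By~\eqref{eq:total} there are at most $2\eps k$ of them. Hence
$\ell=\operatorname{rank}\B_{\rm L}\le2\eps k\le k/2$.

\emph{Small channels.} Their supports are disjoint, so
\[
  \|\B_{\rm S}\|_F^2=\sum_{c\text{ small}}s_cs'_c\le\eps D\sum_c(s_c+s'_c)=2\eps D^2k .
\]
Thus $\|\B_{\rm S}\|_*\le\sqrt k\,\|\B_{\rm S}\|_F\le\sqrt{2\eps}\,Dk$.

\emph{Medium channels at crowded vertices.} Call $u$ \emph{crowded} if $s_u>\bar s/\eps$, and
likewise for $v$. Let $\phi(u)=\sqrt{s_u}$ if $u$ is crowded and $\phi(u)=0$ otherwise. Let
$\psi(v)=\sqrt{s'_v}$. Then
\[
  \E[\phi]\le\frac{\bar s}{\sqrt{\bar s/\eps}}=\sqrt{\eps\bar s},\qquad
  \E[\psi]\le\sqrt{\bar s},\qquad\E[\phi^2]\le\bar s,\qquad\E[\psi^2]=\bar s .
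\]
By Lemma~\ref{lem:product}(b) and~\eqref{eq:total}, the channels on edges with a crowded left
endpoint have total trace norm at most $Dm\,\bar s(\sqrt\eps+\eps)=(\sqrt\eps+\eps)Dk$. The same
bound holds for crowded right endpoints.

\emph{The other medium channels.} Let $M_j$ be the sum of $\sqrt{s_cs'_c}$ over the medium
channels on edges of type $j$ with no crowded endpoint. Put $w=\bar s/D=k/(Dm)$. We claim that
\begin{equation}\label{eq:three}
  M_j\le\frac{Dk}r\,\min\left\{1,\ \frac{R_j}{\eps w},\ \frac{w\delta_j}{\eps^3}\right\}.
\end{equation}
For the first bound, sum $\sqrt{s_us'_v}\le(s_u+s'_v)/2$ over the edges of type $j$. For the
second, note that there are $R_jDm/r$ channels on edges of type $j$, and each medium channel
contributes at most $D/\eps$.

For the third bound, give each vertex independently the label of a uniformly random row or column
of $\B$ at that vertex. Use an arbitrary label if there is none. Let $\theta_e$ be the probability
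that $e=uv$ is satisfied. Then
$\sum_\omega s_{(e,\omega)}s'_{(e,\omega)}=s_us'_v\theta_e$, which is at most
$(\bar s/\eps)^2\theta_e$ when neither endpoint is crowded. By Lemma~\ref{lem:product}(a), the
$\theta_e$ sum to at most $\delta_jDm/r$ over the edges of type $j$. A medium channel satisfies
$\sqrt{s_cs'_c}\le s_cs'_c/(\eps D)$. Hence
\[
  M_j\le\frac1{\eps D}\cdot\frac{\bar s^2}{\eps^2}\cdot\frac{\delta_jDm}r
  =\frac{Dk}r\cdot\frac{w\delta_j}{\eps^3},
\]
which proves~\eqref{eq:three}.

It follows that $M_j\le\eps Dk/r$ unless $\eps^4/\delta_j<w<R_j/\eps^2$. By~\eqref{eq:scales}, we
have $R_i/\eps^2\le\eps^4/\delta_j$ whenever $i<j$. So at most one $j$ is exceptional, and
$\sum_jM_j\le\eps Dk+Dk/r=2\eps Dk$.

\emph{The determinant.} Adding these bounds and using $\eps\le1/64$, we obtain
\[
  \|\B_{\rm S}+\B_{\rm M}\|_*\le\bigl(\sqrt{2\eps}+2\sqrt\eps+4\eps\bigr)Dk\le\beta Dk,
  \qquad\text{where }\beta=4\sqrt\eps<1 .
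\]
Weyl's inequality gives $\sigma_{\ell+i}(\B)\le\sigma_i(\B_{\rm S}+\B_{\rm M})$. Together
with~\eqref{eq:total}, this yields
\[
  \sum_{i\le\ell}\frac{\sigma_i(\B)}D+\sum_{i>\ell}\frac{\sigma_i(\B)}{\beta D}\le2k .
\]
By the AM--GM inequality and $\ell\le k/2$,
\[
  |\det\B|\le2^kD^k\beta^{k-\ell}\le\bigl(2D\sqrt\beta\bigr)^k=(4\eps^{1/4}D)^k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Choose an integer $r\ge(16C)^4$, so that $4\eps^{1/4}D\le D/(4C)=\Delta/C$. By
Lemma~\ref{lem:yes}, a satisfiable formula gives a Yes instance. By Lemma~\ref{lem:no}, an
unsatisfiable formula gives a No instance.
\end{proof}

\end{document}
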